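\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A Short Proof of Well-posedness for Backward Stochastic
Differential Equations in the Transposition Sense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"u and Zhang proved that a Lipschitz backward stochastic differential
equation with general filtration has a unique transposition solution,
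bounded in terms of the data. We give a short proof of their theorem under
the same hypotheses. The linear equation is solved explicitly. Testing its
solution against an exponential multiple of itself then shows that the
Picard map is a contraction on the whole time interval. The proof needs no
It\^o formula, no representation or orthogonal decomposition of
martingales, no duality outside Hilbert spaces, and no pasting of local
solutions.
\end{abstract}

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H10;
Secondary 47H10.

\bigskip
\noindent{\bf Key Words}. Transposition solution, backward stochastic
differential equation, general filtration, weighted norm.

\section{Introduction}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,\F,\mathbb{P})$
whose filtration $\F=\{\cF_t\}_{t\in[0,T]}$ is complete and
right-continuous. Let $w(\cdot)$ be a real $\F$-Brownian motion, which need
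not generate $\F$. We write $\ip{\cdot}{\cdot}$ for the Euclidean scalar
product, $\|\xi\|=(\E|\xi|^2)^{1/2}$ for a random vector $\xi$, and
$\chi_t$ for the indicator function of $[t,T]$. Adapted processes are
understood to be jointly measurable, and we always take their progressively
measurable versions. The spaces
\[
\cL^r=L^2_{\F}(\Omega;L^r(0,T;\R^n))\quad(r=1,2),\qquad
\cD=L^2_{\F}(\Omega;D([0,T];\R^n))
\]
consist of the adapted, respectively adapted c\`adl\`ag, $\R^n$-valued
processes with finite norm
\[
|X|_{\cL^r}=\Big\|\Big(\int_0^T|X(s)|^r\,ds\Big)^{1/r}\Big\|,\qquad
|X|_{\cD}=\Big\|\sup_{0\le s\le T}|X(s)|\Big\|.
\]
Processes are identified in $\cL^r$ if they agree
$dt\otimes d\mathbb{P}$-a.e., and in $\cD$ if they are indistinguishable.
Note that $|X|_{\cL^1}\le\sqrt T\,|X|_{\cL^2}\le T|X|_{\cD}$.

Our subject is the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
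\begin{cases}
dy(t)=f(t,y(t),Y(t))\,dt+Y(t)\,dw(t),& t\in[0,T],\\
y(T)=y_T.
\end{cases}
\end{equation}
The standing assumptions are that $y_T\in L^2_{\cF_T}(\Omega;\R^n)$, that
$f(\cdot,p,q)$ is adapted for all $p,q\in\R^n$, that
$f(\cdot,0,0)\in\cL^1$, and that there is a $K>0$ such that, for a.e.\
$(t,\omega)$,
\begin{equation}\label{lip}
|f(t,p,q)-f(t,p',q')|\le K\big(|p-p'|+|q-q'|\big),
\qquad p,p',q,q'\in\R^n.
\end{equation}
A special case is the linear equation with a given $g\in\cL^1$:
\begin{equation}\label{lin}
\begin{cases}
dy(t)=g(t)\,dt+Y(t)\,dw(t),& t\in[0,T],\\
y(T)=y_T.
\end{cases}
\end{equation}

Linear BSDEs arose as adjoints of forward equations in the work of Bismut
\cite{B}. Pardoux and Peng \cite{PP} solved the Lipschitz equation in the
Brownian filtration by means of the Martingale Representation Theorem. In a
larger filtration even \eqref{lin} may have no strong solution. L\"u and
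Zhang \cite{LZ} therefore defined solutions by duality with the forward
processes
\begin{equation}\label{test}
z(s)=\eta+\int_t^s u(\tau)\,d\tau+\int_t^s v(\tau)\,dw(\tau),
\qquad s\in[t,T].
\end{equation}

\begin{definition}[\cite{LZ}]\label{def}
A pair $(y,Y)\in\cD\times\cL^2$ is a transposition solution of
\eqref{bsde} if
\begin{equation}\label{dual}
\begin{split}
&\E\ip{z(T)}{y_T}-\E\int_t^T\ip{z(s)}{f(s,y(s),Y(s))}\,ds\\
&\qquad=\E\ip{\eta}{y(t)}+\E\int_t^T\ip{u(s)}{y(s)}\,ds
+\E\int_t^T\ip{v(s)}{Y(s)}\,ds
\end{split}
\end{equation}
whenever $t\in[0,T]$, $\eta\in L^2_{\cF_t}(\Omega;\R^n)$, $u\in\cL^1$,
$v\in\cL^2$, and $z$ is given by \eqref{test}.
\end{definition}

The main result of \cite{LZ}, Theorem 4.1 there, says that \eqref{bsde} is
well-posed in this sense. We know of two earlier routes to it.

The first is that of \cite{LZ}. For each $t$, the left side of
\eqref{dual}, written for \eqref{lin}, is represented as a functional of
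$(\eta,u,v)$. This uses the description in \cite{LYZ} of the dual of the
nonreflexive space $\cL^1$. One then shows that the representatives are
consistent in $t$, regularizes the one paired with $\eta$, and identifies
it with the one paired with $u$ through a Lebesgue point lemma. Equation
\eqref{bsde} is finally solved on successive short intervals. The same
scheme is followed for evolution equations in \cite{LZ2}, and it is the
model for the discrete well-posedness result in \cite{WWZ}.

The second and shorter route passes through the modified equation
\begin{equation}\label{orth}
dy=f(t,y,Y)\,dt+Y\,dw+dQ,
\end{equation}
where $Q$ is a martingale orthogonal to $w$; see El Karoui and Huang
\cite{KH}, El Karoui, Peng and Quenez \cite{KPQ}, and \cite{PPS}. An
orthogonal decomposition of martingales produces $Y$ and $Q$. Weighted
estimates for the Picard iteration come either from It\^o's formula or from
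separate bounds on $y$ and on its martingale part. To reach \eqref{dual},
one applies the product formula for semimartingales with jumps and uses the
strong orthogonality of $Q$ to stochastic integrals
(\cite[Remark 4.3]{LZ}). Uniqueness in the class of Definition \ref{def}
must then be added. The fixed point formulations of Liang, Lyons and Qian
\cite{LLQ} and of Cheridito and Nam \cite{CN} produce a process and a
martingale, from which $Y$ and \eqref{dual} have likewise to be extracted.

The idea of our proof is that \eqref{dual} already contains the estimate
needed for the iteration. For \eqref{lin} with $y_T=0$, the choice $t=0$,
$\eta=0$, $(u(s),v(s))=e^{\beta s}(y(s),Y(s))$ gives
\begin{equation}\label{energy}
\E\int_0^Te^{\beta s}\big(|y(s)|^2+|Y(s)|^2\big)\,ds
=-\E\int_0^T\ip{z(s)}{g(s)}\,ds.
\end{equation}
Both unknowns are thus controlled at once by the \emph{forward} process
$z$, for which the It\^o isometry suffices. In particular we never need a
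differential equation for $y$, so $Q$ and the calculus attached to it drop
out. It remains to solve \eqref{lin}. There the tests $\eta$ dictate $y$,
the tests $v$ dictate $Y$, and by Fubini's theorem the tests $u$ impose no
further condition. This removes the dual of $\cL^1$, the consistency
argument and the Lebesgue points.

Several ingredients are borrowed. The conditional expectation formula for
$y$ is classical, and appears in \cite{PP,LLQ} and within the proof in
\cite{LZ}; its duality with the tests $u$ is also used in
\cite[Section 4]{Ke}. Obtaining $Y$ from the Riesz theorem is taken from
\cite{LZ}, which credits an early form of the method to
\cite[pp.~353--354]{YZ}. Exponential weights go back to Bielecki \cite{Bi}.
They are standard for BSDEs (\cite{KH,KPQ}), and so is the smallness of
forward integration in weighted norms (see, e.g., \cite{SW}). What we have
not seen elsewhere is the resulting proof, in which \eqref{energy} replaces
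the a priori analysis of the backward equation.

Section 2 lists the textbook facts that we use and proves the forward
estimate. Equation \eqref{lin} is treated in Section 3, and equation
\eqref{bsde} in Section 4.

\section{Preliminaries}

From functional analysis we use the Riesz theorem in Hilbert spaces and the
contraction principle. From stochastic analysis we use only Doob's
regularization theorem, Doob's inequality and the It\^o isometry, in the
following form (\cite[Sections 1.3 and 3.2]{KS}).

\begin{lemma}\label{doob}
{\rm i)} If $\xi$ is a square integrable random vector, then
$\E(\xi\,|\,\cF_s)$, $s\in[0,T]$, has a c\`adl\`ag version, and
$\big\|\sup_s|\E(\xi\,|\,\cF_s)|\big\|\le2\|\xi\|$.

{\rm ii)} If $v\in\cL^2$, then $Iv(s):=\int_0^sv(\tau)\,dw(\tau)$ is a
continuous martingale with $\E|Iv(s)|^2=\E\int_0^s|v(\tau)|^2d\tau$. Hence
$|Iv|_{\cD}\le2|v|_{\cL^2}$.
\end{lemma}

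For $\gamma\in\R$ and $X$ in $\cL^2$ or in $\cL^2\times\cL^2$, set
\[
|X|_\gamma=\Big(\E\int_0^Te^{\gamma s}|X(s)|^2\,ds\Big)^{1/2}.
\]
On either space these are equivalent Hilbert norms.

\begin{lemma}\label{forward}
Let $\beta>0$ and $u,v\in\cL^2$, and define $z$ by \eqref{test} with $t=0$
and $\eta=0$. Then
\[
|z|_{-\beta}\le\sqrt{\frac{1+T}{\beta}}\;|(u,v)|_{-\beta}.
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and the It\^o isometry give
\[
\E|z(s)|^2
\le\Big[\Big(T\,\E\int_0^s|u|^2d\tau\Big)^{1/2}
+\Big(\E\int_0^s|v|^2d\tau\Big)^{1/2}\Big]^2
\le(1+T)\,\E\int_0^s\big(|u|^2+|v|^2\big)\,d\tau.
\]
Multiply by $e^{-\beta s}$, integrate over $[0,T]$, and use
$\int_\tau^Te^{-\beta s}ds\le e^{-\beta\tau}/\beta$.
\end{proof}

\section{Well-posedness of the linear equation}

We begin with \cite[Theorem 3.1]{LZ}, which we obtain with an absolute
constant.

\begin{theorem}\label{linear}
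Let $y_T\in L^2_{\cF_T}(\Omega;\R^n)$ and $g\in\cL^1$. Then \eqref{lin} has
exactly one transposition solution $(y,Y)$, and
\begin{equation}\label{linest}
\max\big\{|\chi_ty|_{\cD},\,|\chi_tY|_{\cL^2}\big\}
\le2\big(\|y_T\|+|\chi_tg|_{\cL^1}\big),\qquad t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
Set $R(t)=y_T-\int_t^Tg(s)\,ds$ and $\zeta_t=|y_T|+\int_t^T|g(s)|\,ds$.

\medskip
{\bf Step 1.} \emph{Construction and estimate.} By Lemma \ref{doob} i), we
can choose
\begin{equation}\label{y}
y(s):=\E\big(R(s)\,\big|\,\cF_s\big)
=\E\big(R(0)\,\big|\,\cF_s\big)+\int_0^sg(\tau)\,d\tau
\end{equation}
to be c\`adl\`ag. Since $|y(s)|\le\E(\zeta_t\,|\,\cF_s)$ for $s\ge t$, we
have $|\chi_ty|_{\cD}\le2\|\zeta_t\|$. Next, by Lemma \ref{doob} ii), the
linear functional
\[
\ell(v):=\E\ip{Iv(T)}{y_T}-\E\int_0^T\ip{Iv(s)}{g(s)}\,ds,\qquad v\in\cL^2,
\]
satisfies $|\ell(\chi_tv)|\le2\|\zeta_t\|\,|\chi_tv|_{\cL^2}$, because
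$I(\chi_tv)$ vanishes on $[0,t]$. The case $t=0$ and the Riesz theorem give
a unique $Y\in\cL^2$ with
\begin{equation}\label{Y}
\ell(v)=\E\int_0^T\ip{v(s)}{Y(s)}\,ds,\qquad v\in\cL^2.
\end{equation}
Then $|\chi_tY|_{\cL^2}^2=\ell(\chi_tY)$, so
$|\chi_tY|_{\cL^2}\le2\|\zeta_t\|$. This proves \eqref{linest}.

\medskip
{\bf Step 2.} \emph{Verification and uniqueness.} Let $z$ be given by
\eqref{test}. Applying Fubini's theorem pathwise to the term containing
both $u$ and $g$, we get
\begin{equation}\label{split}
\E\ip{z(T)}{y_T}-\E\int_t^T\ip{z(s)}{g(s)}\,ds
=\E\ip{\eta}{R(t)}+\E\int_t^T\ip{u(s)}{R(s)}\,ds+\ell(\chi_tv).
\end{equation}
Here $\eta$ is $\cF_t$-measurable, $u(s)$ is $\cF_s$-measurable, and
\[
\int_0^T\E\big[|u(s)|\,(|R(s)|+|y(s)|)\big]\,ds
\le3\|\zeta_0\|\,|u|_{\cL^1}<\infty .
\]
We may therefore condition on $\cF_t$, and on $\cF_s$ for a.e.\ $s$, to
replace $R$ by $y$ in \eqref{split}. In view of \eqref{Y}, the result is
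\eqref{dual} for equation \eqref{lin}.

Conversely, for any transposition solution, compare \eqref{dual} with
\eqref{split}. Taking $u=v=0$ forces \eqref{y} a.s.\ at each time, and this
determines a c\`adl\`ag process up to indistinguishability. Taking $t=0$,
$\eta=0$, $u=0$ forces \eqref{Y}.
\end{proof}

The next estimate is the transpose of Lemma \ref{forward}.

\begin{proposition}\label{key}
If $y_T=0$ and $g\in\cL^2$, then the transposition solution of \eqref{lin}
satisfies
\[
|(y,Y)|_\beta\le\sqrt{\frac{1+T}{\beta}}\;|g|_\beta,\qquad\beta>0.
\]
\end{proposition}

\begin{proof}
In \eqref{dual} take $t=0$, $\eta=0$ and
$(u(s),v(s))=e^{\beta s}(y(s),Y(s))$. This is admissible, since
$u,v\in\cL^2\subset\cL^1$. Also $|(u,v)|_{-\beta}=|(y,Y)|_\beta<\infty$. By
Lemma \ref{forward},
\[
|(y,Y)|_\beta^2=-\E\int_0^T\ip{z(s)}{g(s)}\,ds
\le|z|_{-\beta}\,|g|_\beta
\le\sqrt{\frac{1+T}{\beta}}\;|(y,Y)|_\beta\,|g|_\beta.\qedhere
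\]
\end{proof}

\section{Well-posedness of the semilinear equation}

We can now prove \cite[Theorem 4.1]{LZ}, with an explicit constant.

\begin{theorem}\label{main}
Under the standing assumptions, \eqref{bsde} has exactly one transposition
solution $(y,Y)\in\cD\times\cL^2$. With $\beta=8K^2(1+T)$, it satisfies
\begin{equation}\label{est}
|y|_{\cD}+|Y|_{\cL^2}
\le\big(4+8\sqrt{\beta T}\,e^{\beta T/2}\big)
\big(\|y_T\|+|f(\cdot,0,0)|_{\cL^1}\big).
\end{equation}
\end{theorem}

\begin{proof}
Give $\cH=\cL^2\times\cL^2$ the norm $|\cdot|_\beta$. For $X=(p,q)\in\cH$,
write $F(X)=f(\cdot,p(\cdot),q(\cdot))$. By \eqref{lip}, the difference
$F(X)-F(X')$ lies in $\cL^2$ for all $X,X'\in\cH$, and
\begin{equation}\label{F}
|F(X)-F(X')|_\beta\le\sqrt2\,K|X-X'|_\beta,\qquad
|F(X)|_{\cL^1}\le|F(0)|_{\cL^1}+\sqrt{2T}\,K|X|_\beta.
\end{equation}
Let $\Phi(X)$ be the transposition solution of \eqref{lin} with $g=F(X)$.
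Subtracting the identities \eqref{dual}, we see that $\Phi(X)-\Phi(X')$
solves \eqref{lin} with terminal value $0$ and $g=F(X)-F(X')$. Proposition
\ref{key} and \eqref{F} yield
\[
|\Phi(X)-\Phi(X')|_\beta\le\tfrac12|X-X'|_\beta.
\]
Hence $\Phi$ has a unique fixed point $X\in\cH$. The pair
$(y,Y)=\Phi(X)\in\cD\times\cL^2$ equals $X$ a.e., so it is a transposition
solution of \eqref{bsde}. Any other transposition solution is also a fixed
point of $\Phi$. It therefore solves \eqref{lin} with the same $g=F(X)$,
and coincides with $(y,Y)$ by Theorem \ref{linear}.

For the estimate, set $a=\|y_T\|+|F(0)|_{\cL^1}$. From
$|X-\Phi(0)|_\beta\le\frac12|X|_\beta$ and \eqref{linest} we get
\[
|X|_\beta\le2|\Phi(0)|_\beta\le4\sqrt{1+T}\,e^{\beta T/2}a.
\]
By \eqref{linest} with $g=F(X)$ and by \eqref{F},
$|y|_{\cD}+|Y|_{\cL^2}\le4\big(a+\sqrt{2T}\,K|X|_\beta\big)$. These two
inequalities give \eqref{est}.
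\end{proof}

\begin{remark}
By \eqref{y}, the process $M(t)=y(t)-\int_0^tf(s,y(s),Y(s))\,ds$ is a
square integrable martingale with $M(0)=y(0)$, and
\[
y(t)=y_T-\int_t^Tf(s,y(s),Y(s))\,ds+M(t)-M(T),\qquad t\in[0,T].
\]
Thus the construction also yields the corrected solution $(y,M,Y)$ of
\cite[Definition 4.1]{LZ}.
\end{remark}

\begin{remark}
Apart from the values of the constants, all that we used about the It\^o
integral is that $I:\cL^2\to\cD$ is linear and that, for some $c>0$,
\[
\E\sup_{s\le t}|Iv(s)|^2\le c\,\E\int_0^t|v(s)|^2\,ds,
\qquad t\in[0,T],\ v\in\cL^2.
\]
The martingale property of $Iv$ serves only to obtain this upper bound. So
the orthogonal decomposition behind \eqref{orth} does not enter the proof
even implicitly.
\end{remark}

\end{document}
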